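\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3.2cm]{geometry}
\usepackage[linktocpage]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Cc}{C_{\mathrm{c}}^\infty}
\newcommand{\pa}{/\!/}
\newcommand{\kk}{\underline{k}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{Short proofs of non-explosion, the Bismut--Elworthy--Li formula, and pathwise coupling under variable lower Ricci bounds}
\author{Claude}
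\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let the Ricci curvature of a complete Riemannian manifold be bounded below by a continuous function whose negative part is exponentially integrable along Brownian motion, uniformly in the starting point. Braun and G\"uneysu proved that Brownian motion then does not explode, that the Bismut--Elworthy--Li formula holds for bounded functions, and that the heat flow maps $L^\infty$ into the Lipschitz functions. We give a short proof of this theorem. One integration by parts on a bounded domain replaces the global theory of the heat semigroup on $1$-forms. One application of It\^o's formula replaces the Burkholder--Davis--Gundy inequality, and lowers the constant in the Lipschitz estimate from $\sqrt8$ to $1$.

We also give a direct proof of their characterization of variable lower Ricci bounds by pathwise couplings, including the construction of the coupling.
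\end{abstract}

\tableofcontents

\section{Main results}

Let $M$ be a smooth, connected, noncompact Riemannian manifold of dimension $m$, geodesically complete and without boundary. Its distance is $\rho$, its open balls are $B_r(x)$, and $\Vert\cdot\Vert_p$ is the $L^p$-norm for the volume measure $\mu$. We write $P_t=\e^{t\Delta/2}$ for the heat flow. Under $\PP_x$, the process $X$ is a Brownian motion started at $x$, with lifetime $\zeta$.

Fix a continuous function $k\colon M\to\R$ with negative part $k^-$. By $\Ric\geq k$ we mean that $\Ric(\xi,\xi)\geq k(x)|\xi|^2$ for all $x\in M$ and $\xi\in T_xM$. With $A_t:=\frac12\int_0^tk^-(X_r)\,\rd r$, the integrability condition of interest is
\begin{equation}\label{eq:C}
C_t:=\sup_{x\in M}\E_x\big[\e^{A_t}\,\one_{\{t<\zeta\}}\big]<\infty\quad\text{for every }t>0.
\end{equation}
By Khasminskii's lemma it holds whenever $k^-$ is in the Kato class.

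We reprove the two main results of Braun and G\"uneysu, \cite[Theorems 1.1 and 1.6]{BG}. The first draws consequences from $\Ric\geq k$ and \eqref{eq:C}. The second characterizes the condition $\Ric\geq k$. The facts that we take from the literature are all textbook material and are listed in Section \ref{sec:prelim}.

\subsection{What a variable lower Ricci bound implies}

Let $\pa_s\colon T_xM\to T_{X_s}M$ be parallel transport along $X$, and let $W$ be the anti-development of $X$, a Brownian motion in $T_xM$. Define $Q_s\in\mathrm{End}(T_xM)$, for $s<\zeta$, by
\begin{equation}\label{eq:Q}
\frac{\rd}{\rd s}Q_s=-\frac12\,\pa_s^{-1}\,\Ric(X_s)\,\pa_s\,Q_s,\qquad Q_0=\mathrm{Id}.
\end{equation}

\begin{theorem}\label{th:one}
Suppose that $\Ric\geq k$ and that \eqref{eq:C} holds.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $M$ is stochastically complete: $\PP_x[\zeta=\infty]=1$ for all $x\in M$.
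\item For all $f\in L^\infty(M)$, $t>0$, $x\in M$ and $\xi\in T_xM$,
\[
\langle\nabla P_tf(x),\xi\rangle=\frac1t\,\E_x\bigg[f(X_t)\int_0^t\langle Q_s\xi,\rd W_s\rangle\bigg].
\]
\item For all $f\in L^\infty(M)$ and $t>0$, the function $P_tf$ is Lipschitz, with
\[
\Lip(P_tf)\leq t^{-1/2}\,C_t\,\Vert f\Vert_\infty.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The estimate (iii) appears in \cite{BG} with an additional factor $\sqrt8$. Also, in \cite[(1.2)]{BG} the factor $Q_s$ stands to the left of the Ricci term, which defines the adjoint of our $Q_s$. That order suits the Feynman--Kac formula used there, but the process must then be transposed in (ii), as in \cite[Section 1.3]{TT}. We have built the transposition into \eqref{eq:Q}.
\end{remark}

The proof in \cite{BG} works with the heat semigroup on square integrable $1$-forms on all of $M$. It uses the essential self-adjointness of the Hodge Laplacian, the commutation of that semigroup with $\rd$, and the Feynman--Kac formula of Driver and Thalmaier \cite[Theorem B.4]{DT}. The stochastic integral is then estimated by a Burkholder--Davis--Gundy inequality.

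None of these four results is needed here. We compare $\rd P_tf$ directly with the solution of a Dirichlet problem on a bounded domain. The latter is bounded by $C_t\Vert\rd f\Vert_\infty$ by optional stopping. The difference of the two solves the heat equation with zero initial value, so a single energy estimate shows that it is small far from the boundary (Lemma \ref{le:energy}). For the stochastic integral we apply It\^o's formula to its square, weighted by $\e^{-A}$.

The ideas have the following sources. For constant $k$, part (i) is due to Yau \cite{Yau}. Deducing non-explosion from a gradient bound for cutoff functions is Bakry's idea \cite{Bak}, extended to variable bounds by Li \cite{Li}. Formula (ii) goes back to Bismut \cite{Bis}, and we derive it by the covariation argument of Elworthy and Li \cite{EL}. Dirichlet problems for forms on an exhaustion are also the starting point of \cite[Appendix B]{DT}. Energy estimates with cutoff functions are Gaffney's technique \cite{Gaf}, familiar from proofs of essential self-adjointness \cite{Str}. Weighting a martingale by a negative power of an increasing process is a device from classical proofs of moment inequalities \cite[Chapter IV, \S4]{RY}. Our contribution is the shortcut through Lemma \ref{le:energy}, together with the choice of weight that gives the constant $1$.

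\subsection{Conditions equivalent to a variable lower Ricci bound}

Following \cite{BHS}, put
\[
\kk(u,v):=\inf_\gamma\int_0^1k(\gamma(r))\,\rd r,
\]
where $\gamma\colon[0,1]\to M$ runs over the minimizing geodesics from $u$ to $v$. This function is bounded on bounded sets, and it is lower semicontinuous by the Arzel\`a--Ascoli theorem. A \emph{coupling} from $(x,y)$ is a process $(X,Y)$ whose components are Brownian motions started at $x$ and $y$.

\begin{theorem}\label{th:two}
Consider the following statements.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\Ric\geq k$.
\item Every $f\in\Cc(M)$ satisfies, on $\{\nabla f\neq0\}$, the $L^1$-Bochner inequality
\[
\Delta|\nabla f|-|\nabla f|^{-1}\langle\nabla\Delta f,\nabla f\rangle\geq k\,|\nabla f|.
\]
\item $M$ is stochastically complete, and from every $(x,y)$ there is a coupling such that, almost surely,
\begin{equation}\label{eq:path}
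\rho(X_t,Y_t)\leq\e^{-\frac12\int_s^t\kk(X_r,Y_r)\,\rd r}\,\rho(X_s,Y_s)\quad\text{for all }0\leq s\leq t.
\end{equation}
\end{enumerate}
Then \textnormal{(i)} and \textnormal{(ii)} are equivalent, and \textnormal{(iii)} implies both. If $M$ is stochastically complete, \textnormal{(i)} implies \textnormal{(iii)}. In particular, by Theorem \ref{th:one}, all three are equivalent under \eqref{eq:C}.
\end{theorem}

In \cite{BG}, the implication from (i) to (iii) rests on the coupling of Kendall \cite{Ken} and Cranston \cite{Cra}, whose construction across the cut locus is quoted from \cite{Wang}. We build the coupling from random walks, an approach due to von Renesse \cite{vR} and Kuwada \cite{Kuw}. In each step we displace a whole geodesic and bound the new distance by the length of the displaced curve, in the spirit of \cite{ACT}. We never differentiate $\rho$, so the cut locus and the diagonal need no separate treatment.

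For the converse we use a short-time expansion, as in \cite{vRS} and \cite{BG}, and like \cite{BG} we let the time and the initial distance tend to zero together. Aiming at (i) instead of (ii) allows us to replace $\kk$ by a constant. This removes the Lipschitz approximation of $\kk$ and most of the case distinctions in \cite[Section 4.3]{BG}.

\subsection{Other settings}

Section \ref{sec:one} applies equally to a measure $\e^{-2\Phi}\mu$ with smooth $\Phi$. One uses the weighted codifferential, the diffusion generated by $\Delta/2-\nabla\Phi$, and the tensor $\Ric+2\Hess\Phi$. We do not revisit the supplementary results of \cite{BG} on less regular weights, on $L^p$-data, and on the Kato class.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{The scalar heat flow}
See \cite{Gri,Hsu}. For bounded $f$, the function $P_tf(x)=\E_x[f(X_t)\one_{\{t<\zeta\}}]$ is given by a heat kernel and is a smooth solution of the heat equation for $t>0$. If $f_n\to f$ boundedly and almost everywhere, then $P_tf_n\to P_tf$ pointwise, and interior parabolic estimates give $\rd P_tf_n\to\rd P_tf$ pointwise. If $f\in\Cc(M)$, then $P_tf$ is smooth up to $t=0$, and $\Vert\rd P_tf\Vert_2\leq\Vert\rd f\Vert_2$ by the spectral theorem.

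Fix $o\in M$. By completeness, $\min\{1,(2-\rho(o,\cdot)/n)^+\}$ has compact support. Smoothing these functions gives $\psi_n\in\Cc(M)$ with values in $[0,1]$, equal to $1$ on any given compact set for large $n$, and with $\Vert\rd\psi_n\Vert_\infty\to0$.

\paragraph*{The heat equation for $1$-forms}
Let $\delta$ be the codifferential and $\vec\Delta=\rd\delta+\delta\rd$. Weitzenb\"ock's formula reads $\vec\Delta=\nabla^*\nabla+\Ric$. Call a smooth family of $1$-forms \emph{caloric} if $\partial_s\omega_s=-\frac12\vec\Delta\omega_s$. Since $\rd\Delta=-\vec\Delta\rd$ on smooth functions, $\rd P_sf$ is caloric.

A \emph{domain} is a relatively compact open set $D\subset M$ with smooth boundary. For $f\in\Cc(D)$ there is a caloric $\omega$, smooth on $[0,\infty)\times\overline D$, with $\omega_0=\rd f$ and $\omega_s(x)=0$ for $x\in\partial D$. It is obtained by expanding $\rd f$ in Dirichlet eigenforms; see \cite[Chapters 5 and 6]{Tay}. We call it the \emph{Dirichlet solution}. Its $L^2(D)$-norm does not increase, because the derivative of the squared norm is $-\Vert\rd\omega_s\Vert_2^2-\Vert\delta\omega_s\Vert_2^2$.

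\paragraph*{Brownian motion}
Let $\tau_D$ be the exit time of $X$ from a domain $D\ni x$, and let $\Theta_s:=\pa_sQ_s$. If $\omega$ is caloric on $[0,t]\times\overline D$ and $\xi\in T_xM$, then
\begin{equation}\label{eq:mart}
s\longmapsto\omega_{t-s}(\Theta_s\xi),\ \text{ stopped at }t\wedge\tau_D,\ \text{ is a bounded martingale}.
\end{equation}
Indeed, by It\^o's formula and \eqref{eq:Q} its drift is $\frac12(\vec\Delta-\nabla^*\nabla-\Ric)\omega_{t-s}$ evaluated at $\Theta_s\xi$, which is zero. If $\Ric\geq k$, then \eqref{eq:Q} gives $\frac{\rd}{\rd s}|Q_s\xi|^2\leq k^-(X_s)|Q_s\xi|^2$, and so
\begin{equation}\label{eq:gron}
|\Theta_s\xi|=|Q_s\xi|\leq\e^{A_s}|\xi|.
\end{equation}

The remaining facts are used only for Theorem \ref{th:two}. Let $M_\partial$ be the one-point compactification of $M$. A continuous $M_\partial$-valued process that starts at $x$ and solves the martingale problem for $\Delta/2$ on $\Cc(M)$ is a Brownian motion until it first reaches $\partial$ \cite[Section 1.3]{Hsu}. We also use Aldous's tightness criterion and Skorokhod's representation theorem \cite[Theorems 16.10 and 6.7]{Bil}.

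\section{Proof of Theorem \ref{th:one}}\label{sec:one}

\subsection{Non-explosion}

The key estimate involves no assumption on curvature.

\begin{lemma}\label{le:energy}
Let $D$ be a domain, let $f,\psi\in\Cc(D)$, and let $\omega$ be the Dirichlet solution with $\omega_0=\rd f$. Then for all $t>0$,
\[
\big\Vert\psi\,(\rd P_tf-\omega_t)\big\Vert_2\leq2\sqrt t\,\Vert\rd\psi\Vert_\infty\Vert\rd f\Vert_2.
\]
\end{lemma}

\begin{proof}
The difference $\eta_s:=\rd P_sf-\omega_s$ is caloric on $D$, with $\eta_0=0$ and $\Vert\eta_s\Vert_{L^2(D)}\leq2\Vert\rd f\Vert_2$. Integrating by parts and completing the squares, we find
\begin{align*}
\frac{\rd}{\rd s}\int_D\psi^2|\eta|^2\,\rd\mu
&=-\int_D\Big(\big\langle\rd\eta,\rd(\psi^2\eta)\big\rangle+\delta\eta\;\delta(\psi^2\eta)\Big)\,\rd\mu\\
&=\int_D\Big(|\rd\psi\wedge\eta|^2+\langle\rd\psi,\eta\rangle^2-|\rd(\psi\eta)|^2-|\delta(\psi\eta)|^2\Big)\,\rd\mu.
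\end{align*}
The first two terms add up to $|\rd\psi|^2|\eta|^2$, so the right-hand side is at most $4\Vert\rd\psi\Vert_\infty^2\Vert\rd f\Vert_2^2$. Integrate over $[0,t]$.
\end{proof}

\begin{proof}[Proof of \textnormal{(i)} in Theorem \ref{th:one}]
We first show that
\begin{equation}\label{eq:grad}
\Vert\rd P_tf\Vert_\infty\leq C_t\,\Vert\rd f\Vert_\infty\quad\text{for all }f\in\Cc(M),\ t>0.
\end{equation}
Take a domain $D_n$ containing the supports of $f$ and $\psi_n$, and let $\omega^n$ be the Dirichlet solution on $D_n$ with initial value $\rd f$. As $\omega^n$ vanishes on $\partial D_n$, \eqref{eq:mart} gives
\[
\omega^n_t(\xi)=\E_x\big[\rd f(\Theta_t\xi)\,\one_{\{t<\tau_{D_n}\}}\big]\quad\text{for }x\in D_n,\ \xi\in T_xM.
\]
Hence $|\omega^n_t|\leq C_t\Vert\rd f\Vert_\infty$ by \eqref{eq:gron}. Lemma \ref{le:energy} with $\psi=\psi_n$ shows that $\omega^n_t\to\rd P_tf$ in $L^2$ on every compact set. Since $\rd P_tf$ is continuous, \eqref{eq:grad} follows.

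Now take $f=\psi_n$ in \eqref{eq:grad}. Then $\Lip(P_t\psi_n)\to0$, while $P_t\psi_n\to P_t1$ pointwise. Thus $P_t1$ is constant in space for each $t>0$. By the heat equation it is also constant in time. Its value is $\lim_{t\downarrow0}\PP_x[t<\zeta]=1$.
\end{proof}

\subsection{The derivative formula and the Lipschitz estimate}

We now know that $\zeta=\infty$. Since $A$ is nondecreasing, it follows that $1\leq C_s\leq C_t$ for $s\leq t$.

\begin{proof}[Proof of \textnormal{(ii)} and \textnormal{(iii)} in Theorem \ref{th:one}]
Fix $t>0$, $x\in M$ and a unit vector $\xi\in T_xM$, and put $I_s:=\int_0^s\langle Q_r\xi,\rd W_r\rangle$. Let $D_n\ni x$ be domains increasing to $M$, and $\sigma_n:=t\wedge\tau_{D_n}$. Almost surely, $\sigma_n=t$ for large $n$. Up to time $\sigma_n$, the process $Q$ is bounded and $I$ is a square integrable martingale.

\textbf{Step 1.} \textit{Integrability of $I$.} By It\^o's formula and \eqref{eq:gron}, the drift of $\e^{-A_s}I_s^2$ is
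\[
\e^{-A_s}|Q_s\xi|^2\,\rd s-\e^{-A_s}I_s^2\,\rd A_s\leq\e^{A_s}\,\rd s.
\]
Hence $\E_x[\e^{-A_{\sigma_n}}I_{\sigma_n}^2]\leq tC_t$. By the Cauchy--Schwarz inequality, every event $G$ satisfies
\[
\E_x\big[|I_{\sigma_n}|\,\one_G\big]\leq(tC_t)^{1/2}\,\E_x\big[\e^{A_t}\,\one_G\big]^{1/2}.
\]
As $\e^{A_t}$ is integrable, the $I_{\sigma_n}$ are uniformly integrable. Therefore
\begin{equation}\label{eq:I}
I_{\sigma_n}\to I_t\ \text{ in }L^1(\PP_x),\qquad\E_x\big[|I_t|\big]\leq\sqrt t\,C_t.
\end{equation}

\textbf{Step 2.} \textit{Test functions.} For $f\in\Cc(M)$ and $s\in[0,t]$, put
\[
F_s:=P_{t-s}f(X_s),\qquad N_s:=(\rd P_{t-s}f)(\Theta_s\xi).
\]
The process $F$ is a bounded martingale with $\rd F_s=(\rd P_{t-s}f)(\pa_s\,\rd W_s)$. So the covariation of $F$ and $I$ is $\int_0^\cdot N_s\,\rd s$, and
\[
\E_x\big[F_{\sigma_n}I_{\sigma_n}\big]=\E_x\bigg[\int_0^{\sigma_n}N_s\,\rd s\bigg].
\]
By \eqref{eq:grad} and \eqref{eq:gron}, $|N_s|$ is dominated by the integrable variable $C_t\Vert\rd f\Vert_\infty\e^{A_t}$. Together with \eqref{eq:mart}, this gives $\E_x[N_s]=N_0$. Letting $n\to\infty$ and using \eqref{eq:I}, we obtain $\E_x[f(X_t)I_t]=tN_0$. This is (ii) for $f$.

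\textbf{Step 3.} \textit{Bounded functions.} Any $f\in L^\infty(M)$ is the almost everywhere limit of a uniformly bounded sequence in $\Cc(M)$. The left-hand side of (ii) converges along this sequence by Section \ref{sec:prelim}. So does the right-hand side, because $X_t$ has a density and $I_t$ is integrable. This proves (ii), and (iii) follows from (ii) and \eqref{eq:I}.
\end{proof}

\section{Proof of Theorem \ref{th:two}}

Condition \eqref{eq:C} is not assumed in this section.

\subsection{Ricci bounds and the $L^1$-Bochner inequality}

Recall Bochner's formula
\begin{equation}\label{eq:boch}
\tfrac12\Delta|\nabla f|^2-\langle\nabla\Delta f,\nabla f\rangle=|\Hess f|^2+\Ric(\nabla f,\nabla f).
\end{equation}
Given a unit vector $\xi\in T_xM$, let $f_\xi\in\Cc(M)$ agree with $\langle\xi,\exp_x^{-1}(\cdot)\rangle$ near $x$. Then $\nabla f_\xi(x)=\xi$ and $\Hess f_\xi(x)=0$.

\begin{proof}[Proof of \textnormal{(i)} $\Longleftrightarrow$ \textnormal{(ii)}]
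Where $\nabla f\neq0$, the chain rule turns \eqref{eq:boch} into
\[
|\nabla f|\,\Delta|\nabla f|-\langle\nabla\Delta f,\nabla f\rangle=\Ric(\nabla f,\nabla f)+\Big(|\Hess f|^2-\big|\nabla|\nabla f|\big|^2\Big).
\]
Since $\big|\nabla|\nabla f|\big|\leq|\Hess f|$, the bracket is nonnegative, so (i) implies (ii). For $f=f_\xi$ the bracket vanishes at $x$, so (ii) implies (i).
\end{proof}

\subsection{From Ricci bounds to couplings}

\begin{proof}[Proof of \textnormal{(i)} $\Longrightarrow$ \textnormal{(iii)} for stochastically complete $M$]
\textbf{Step 1.} \textit{One move.} Let $\eps\in(0,1]$ and $z=(u,v)\in M\times M$. Choose a minimizing geodesic $\gamma\colon[0,1]\to M$ from $u$ to $v$, and a parallel orthonormal frame $E_1,\dots,E_m$ along it with $\dot\gamma=\rho(z)E_1$. Draw $V$ uniformly from the $2m$ fields $\pm\sqrt m\,E_i$. Move $z$ to the pair $z'$ of endpoints of the curve
\[
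c(r):=\exp_{\gamma(r)}\big(\eps V(r)\big),\qquad r\in[0,1].
\]

Because $V$ is parallel, $\dot c(r)=\rho(z)J(\eps)$, where $J$ is the Jacobi field along $a\mapsto\exp_{\gamma(r)}(aV(r))$ with $J(0)=E_1(r)$ and $J'(0)=0$. The Jacobi equation gives $J''(0)=-R(E_1,V)V$, with $R$ the curvature tensor. Hence
\[
|J(\eps)|\leq\tfrac12\big(1+|J(\eps)|^2\big)=1-\tfrac{\eps^2}2\langle R(E_1,V)V,E_1\rangle+O(\eps^3).
\]
Bounding $\rho(z')$ by the length of $c$, we get
\begin{equation}\label{eq:move}
\rho(z')\leq\rho(z)\,\e^{-\eps^2\theta/2+L\eps^3},\qquad\theta:=\int_0^1\langle R(E_1,V)V,E_1\rangle\,\rd r.
\end{equation}
Here $L$ and $|\theta|$ are bounded uniformly for $z$ in a bounded set, since all geodesics involved then stay in a compact set. The mean of $\theta$ is
\[
\bar\theta=\int_0^1\Ric(E_1,E_1)\,\rd r\geq\kk(z).
\]

\textbf{Step 2.} \textit{The walk.} Start from $(x,y)$ and make one such move at each positive multiple of $\eps^2$, with independent draws. This defines a step process $Z^\eps=(X^\eps,Y^\eps)$. Only finitely many states can be reached in bounded time, so the choices in Step 1 raise no question of measurability. Let $S^\eps_t$ be the sum of $\eps^2(\theta-\bar\theta)$ over the moves made up to time $t$. If $Z^\eps$ stays in a bounded set $B$ up to time $T$, then \eqref{eq:move} yields, for $s\leq t\leq T$,
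\begin{equation}\label{eq:walk}
\rho(Z^\eps_t)\leq\rho(Z^\eps_s)\exp\bigg(-\frac12\int_s^t\kk(Z^\eps_r)\,\rd r+\sup_{r\leq T}|S^\eps_r|+L_{B,T}\,\eps\bigg),
\end{equation}
with a constant $L_{B,T}$ that does not depend on $\eps$.

\textbf{Step 3.} \textit{The marginals.} Let $\phi\in\Cc(M)$. By Taylor's formula along geodesics, each move changes $\phi(X^\eps)$ by $O(\eps)$, with conditional mean $\frac{\eps^2}2\Delta\phi(X^\eps)+O(\eps^3)$. Both bounds are uniform on $M$. Thus for stopping times $\tau$ and $h\leq1$,
\[
\E\big[|\phi(X^\eps_{\tau+h})-\phi(X^\eps_\tau)|^2\big]=O(h+\eps^2).
\]
By Aldous's criterion, $\phi(X^\eps)$ is tight as $\eps\to0$. Its limits are continuous, since its jumps tend to zero. Countably many such $\phi$ embed $M_\partial$ in $\R^{\mathbb N}$, so $X^\eps$ is tight as an $M_\partial$-valued process, again with continuous limits.

The formula for the conditional mean shows that every limit solves the martingale problem for $\Delta/2$. By stochastic completeness, it never reaches $\partial$ and is a Brownian motion on $M$. The same holds for $Y^\eps$. So along a subsequence, $Z^\eps$ converges in law to a coupling $Z=(X,Y)$ from $(x,y)$.

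\textbf{Step 4.} \textit{The limit.} Stopped when $Z^\eps$ leaves a bounded set $B$, the process $S^\eps$ is a martingale. Up to time $T$ it has at most $T/\eps^2$ increments, each of size $O(\eps^2)$. By Doob's inequality its supremum on $[0,T]$ is $O(\eps)$ in $L^2$. By tightness, the probability of leaving $B$ by time $T$ is uniformly small when $B$ is large. Hence $S^\eps\to0$ locally uniformly in probability.

By Skorokhod's theorem we may assume that $(Z^\eps,S^\eps)\to(Z,0)$ locally uniformly, almost surely. For each such sample, the paths up to time $T$ lie in a common bounded set. Fatou's lemma and the lower semicontinuity of $\kk$ give
\[
\liminf_{\eps\to0}\int_s^t\kk(Z^\eps_r)\,\rd r\geq\int_s^t\kk(Z_r)\,\rd r.
\]
So \eqref{eq:walk} passes to the limit for all $s\leq t$ at once, and gives \eqref{eq:path}.
\end{proof}

\subsection{From couplings to Ricci bounds}

\begin{proof}[Proof of \textnormal{(iii)} $\Longrightarrow$ \textnormal{(i)}]
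Fix $x\in M$, a unit vector $\xi\in T_xM$ and a number $K<k(x)$. We show that $\Ric(\xi,\xi)\geq K$. Choose $r>0$ with $k\geq K$ on $B_{4r}(x)$. Then $\kk\geq K$ on $B_{2r}(x)\times B_{2r}(x)$. For small $t>0$, put $s:=t^{3/2}$ and $y:=\exp_x(s\xi)$, and let $(X,Y)$ be a coupling from $(x,y)$ as in (iii). Let $G$ be the event that $X$ stays in $B_r(x)$ during $[0,t]$.

\textbf{Step 1.} \textit{The complement of $G$ has probability $O(t^3)$.} Let $\tau_j$ be the exit time of $X$ from $B_{jr/4}(x)$. For $j=2,3,4$, take $\chi_j\in\Cc(B_{jr/4}(x))$ with $0\leq\chi_j\leq1$ and $\chi_j=1$ on $B_{(j-1)r/4}(x)$. Since $\Delta\chi_j(X)$ vanishes before $\tau_{j-1}$, Dynkin's formula gives
\[
\PP[\tau_j\leq t]\leq\E\big[1-\chi_j(X_{t\wedge\tau_j})\big]\leq\tfrac t2\,\Vert\Delta\chi_j\Vert_\infty\,\PP[\tau_{j-1}\leq t].
\]
Combine these three inequalities.

\textbf{Step 2.} \textit{Comparison of two expansions.} Let $t$ be so small that $s\,\e^{|K|t/2}<r$. On $G$, the process $Y$ cannot leave $B_{2r}(x)$ by time $t$, because at its exit time \eqref{eq:path} would give $\rho(X,Y)<r$. Hence $\rho(X_t,Y_t)\leq s\,\e^{-Kt/2}$ on $G$.

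Let $f:=f_\xi$. Taylor's formula along a minimizing geodesic, together with $|\nabla f|\leq\frac12(1+|\nabla f|^2)$, shows that on $G$,
\[
f(Y_t)-f(X_t)\leq\tfrac12\,s\,\e^{-Kt/2}\big(1+|\nabla f|^2(X_t)\big)+O(s^2).
\]
For $\phi\in\Cc(M)$, iterating the identity $P_t\phi=\phi+\frac12\int_0^tP_a\Delta\phi\,\rd a$ gives
\begin{equation}\label{eq:taylor}
P_t\phi=\phi+\tfrac t2\Delta\phi+\tfrac{t^2}8\Delta^2\phi+O(t^3)\quad\text{uniformly on }M.
\end{equation}
Take expectations in the previous inequality. Using Step 1, $s^2=t^3$, and \eqref{eq:taylor} for $\phi=|\nabla f|^2$, we obtain
\[
P_tf(y)-P_tf(x)\leq s+\tfrac{st}2\Big(\tfrac12\Delta|\nabla f|^2(x)-K\Big)+O(t^3).
\]
On the other hand, \eqref{eq:taylor} for $\phi=f$ gives
\[
P_tf(y)-P_tf(x)=s+\tfrac{st}2\,\langle\nabla\Delta f,\nabla f\rangle(x)+O(t^3).
\]
Subtract, divide by $st/2=t^{5/2}/2$, and let $t\downarrow0$. By \eqref{eq:boch} and $\Hess f(x)=0$,
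\[
K\leq\tfrac12\Delta|\nabla f|^2(x)-\langle\nabla\Delta f,\nabla f\rangle(x)=\Ric(\xi,\xi).\qedhere
\]
\end{proof}

\end{document}
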